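\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathcal L}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{Trace}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the continuum limit for the game theoretic
$p$-Laplacian with few labels}
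\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calder proved that semi-supervised learning with the game theoretic
$p$-Laplacian and finitely many labels converges, for $p>d$, to a weighted
$p$-Laplace equation. We give a short, self-contained proof. It uses one
consistency inequality and one radial barrier, and it needs neither the
regularity theory of degenerate elliptic equations nor the theorem on sums for
viscosity solutions. The same argument weakens the hypothesis on the length
scale and gives the discrete H\"older estimate at the endpoint exponent
$(p-d)/(p-1)$.
\end{abstract}

\section{Introduction}

In graph-based semi-supervised learning, a few data points carry labels, and
the labels are spread to the remaining points by solving an equation on a
graph that joins nearby data. The classical choice is the graph Laplace
equation \cite{ZGL}. It performs badly when labels are scarce: as unlabeled
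points are added, the solution flattens and forgets the labels \cite{NSZ}. A
proposed remedy \cite{EA} is to use a discrete version of the $p$-Laplacian
\[
\div(|\nabla u|^{p-2}\nabla u)
=|\nabla u|^{p-2}\big(\Delta u+(p-2)\Delta_\infty u\big),
\qquad
\Delta_\infty u=\frac{\nabla u\cdot\nabla^2u\,\nabla u}{|\nabla u|^2},
\]
with $p$ larger than the dimension $d$. Discretizing the left side gives a
variational model, which retains the labels only when the edges of the graph
are short enough \cite{ST}. Discretizing the bracket on the right gives the
\emph{game theoretic} graph $p$-Laplacian \cite{MOS}. Calder \cite{C} proved
that this model retains the labels with no such restriction, and identified
its continuum limit.

The proof in \cite{C} has three parts. Consistency is proved separately for
the $2$-Laplacian and the $\infty$-Laplacian, the latter through an
intermediate nonlocal operator and a lemma from \cite{CLip}. A discrete
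H\"older estimate is then obtained from two barriers glued together: a power
of the distance, which needs a second consistency analysis, and a staircase
function at the scale of an edge. Finally, uniqueness of the limit is proved
along the lines of \cite{JLM}, using auxiliary inhomogeneous problems, the
H\"older continuity of the gradients of their weak solutions, and the
comparison principle for second order viscosity solutions. Related graph
operators have since been studied in \cite{FCL,HL}, and a Krylov--Safonov
theory on random graphs is developed in \cite{ABP}. The closest later result
is Shi's continuum limit for a hypergraph equation with finitely many labels
\cite{Shi}, which has the same three parts and refers to \cite{C} for
uniqueness. We know of no simpler proof of Calder's theorem than the original.

Here we simplify all three parts. First, we prove a single one-sided
consistency inequality, whose error is proportional to the gradient of the
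test function. It serves for both fixed test functions and barriers. Second,
we prove the H\"older estimate by examining one maximizing pair of vertices.
A shifted radial barrier forces the two vertices to be a bounded number of
edges apart, and a one-line Harnack inequality finishes the argument. Third,
we note that an exponential of the sup-convolution of a viscosity subsolution
is an exact weak subsolution, so that uniqueness follows from one integration
by parts.

Several of these devices are borrowed. The overall plan and the use of the
fundamental solution as a barrier come from \cite{C}, and the passage to the
limit is that of Barles and Souganidis \cite{BS}. Proving regularity by
maximizing over pairs goes back to Ishii and Lions \cite{IL}; Luiro and
Parviainen \cite{LP} do so for tug-of-war games, with a staircase function
near the diagonal. Our Harnack inequality is a graph version of a lemma of
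Luiro, Parviainen and Saksman \cite[Lemma 5.1(ii)]{LPS}. The route from
viscosity to weak subsolutions is due to Julin and Juutinen \cite{JJ} (see
\cite{MO} for lower order terms), and we handle the weight by adding the
classical Cole--Hopf substitution. Everything we take from these papers is
proved below. Beyond basic analysis and probability, we quote only Bernstein's
inequality, Brouwer's fixed point theorem and Alexandrov's theorem.

\subsection{Main results}

The setting is that of \cite{C}. Let $X_n$ consist of $n$ independent samples
from a positive density $f\in C^2(\T^d)$ on the torus $\T^d=\R^d/\Z^d$. Fix a
finite nonempty set $\O\subset\T^d$ and labels $g:\O\to\R$, and put
$\X_n=X_n\cup\O$. The kernel $\Phi:[0,\infty)\to[0,\infty)$ is of class $C^2$,
with $\Phi\geq1$ on $[0,1]$ and $\Phi=0$ on $[2,\infty)$, and for some
$s_0\in(0,2)$ and $\theta>0$ it satisfies
\begin{equation}\label{eq:kernel}
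s\Phi(s)+\theta(s-s_0)^2\leq s_0\Phi(s_0)\qquad(0\leq s\leq2).
\end{equation}
Given a length scale $h_n>0$, the weights and degrees are
$w_n(x,y)=\Phi(|x-y|/h_n)$ and $d_n(x)=\sum_{y\in\X_n}w_n(x,y)$. Writing
$Du(x,y)=w_n(x,y)(u(y)-u(x))$, the game theoretic graph $p$-Laplacian is
\begin{equation}\label{eq:Lp}
L^p_nu(x)=\frac1{d_n(x)}\sum_{y\in\X_n}Du(x,y)
+\lambda(p-2)\Big(\max_{y\in\X_n}Du(x,y)+\min_{y\in\X_n}Du(x,y)\Big),
\end{equation}
where
\[
\lambda=\frac{\kappa}{s_0^2\Phi(s_0)},\qquad \kappa=\frac{C_2}{C_1},\qquad
C_1=\int_{\R^d}\Phi(|z|)\,dz,\qquad
C_2=\frac12\int_{\R^d}\Phi(|z|)z_1^2\,dz .
\]
The learning problem is to find $u_n:\X_n\to\R$ with
\begin{equation}\label{eq:graph}
L^p_nu_n=0\ \text{ in }X_n,\qquad u_n=g\ \text{ on }\O .
\end{equation}
We assume throughout that $p>2$, which is automatic if $p>d\geq2$ (see
Remark~\ref{rem:p}), and we set $\alpha=(p-d)/(p-1)$.

\begin{theorem}\label{thm:main}
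Let $d<p<\infty$, and let $h_n\to0$ with
\begin{equation}\label{eq:scale}
\frac{nh_n^q}{\log n}\to\infty,\qquad q=\max\{d+2,\,3d/2\}.
\end{equation}
Then the problem
\begin{equation}\label{eq:pde}
\div(f^2|\nabla u|^{p-2}\nabla u)=0\ \text{ in }\T^d\setminus\O,
\qquad u=g\ \text{ on }\O
\end{equation}
has exactly one viscosity solution $u\in C(\T^d)$, and
$u\in C^{0,\alpha}(\T^d)$. Almost surely, \eqref{eq:graph} has a unique
solution $u_n$ for all large $n$, and $\max_{\X_n}|u_n-u|\to0$.
\end{theorem}

The labels survive in the limit because of the following estimate.

\begin{theorem}\label{thm:holder}
Under the hypotheses of Theorem~\ref{thm:main} there is a deterministic
constant $C$ such that, almost surely, for all large $n$,
\begin{equation}\label{eq:holder}
|u_n(x)-u_n(y)|\leq C\big(|x-y|^\alpha+h_n^\alpha\big)
\qquad\text{for all }x,y\in\X_n .
\end{equation}
\end{theorem}

\begin{remark}
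Theorem~\ref{thm:main} contains \cite[Theorem 1]{C}, where
$q=\max\{d+4,3d/2\}$; our hypothesis is strictly weaker for $d<8$. The
discrete estimate \cite[Theorem 2]{C} comes with an explicit probability
bound, which we do not pursue, but covers only exponents below $\alpha$.
\end{remark}

\begin{remark}\label{rem:p}
The condition $p>2$ is not displayed in \cite[Theorem 1]{C}, but the local
barrier there requires it, and the uniqueness theorem there assumes
$p>d\geq2$. It cannot be dropped when $d=1$. For $p<2$ the scheme is not
monotone. For $p=2$, $u_n$ minimizes $\sum w_n(x,y)(u(x)-u(y))^2$ given the
labels, and the competitor vanishing on $X_n$ has energy $O(nh_n)$. Cut the
circle into equal arcs of length between $h_n/4$ and $h_n/2$, and let $\omega$
be the oscillation of the averages of $u_n$ over these arcs. Each arc
eventually contains at least $cnh_n$ samples, so by Cauchy--Schwarz the energy
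of $u_n$ is at least $cn^2h_n^3\omega^2$. Thus
$\omega^2\leq C/(nh_n^2)\to0$, and the conclusion fails for nonconstant $g$.
\end{remark}

Section~\ref{sec:max} collects the elementary properties of $L^p_n$.
Consistency is treated in Section~\ref{sec:cons}, Theorem~\ref{thm:holder} in
Section~\ref{sec:reg}, and Theorem~\ref{thm:main} in Section~\ref{sec:conv}.

We write $h=h_n$ and assume $h<1/4$. Sets and functions on $\T^d$ are
identified with their periodic lifts, and from now on $|x-y|$ is the Euclidean
distance. Since $L^p_n\phi(x)$ involves only the vertices in $B(x,2h)$, it is
defined for every function $\phi$ on that ball, periodic or not. Constants
$C,c>0$ depend only on $d,p,f,\Phi,\O$ and $g$. We put $b=2\nabla\log f$, a
Lipschitz vector field, and
\[
\L\phi=\Delta\phi+(p-2)\Delta_\infty\phi+b\cdot\nabla\phi,\qquad
\A\phi=\div(f^2|\nabla\phi|^{p-2}\nabla\phi).
\]
Then $\A\phi=f^2|\nabla\phi|^{p-2}\L\phi$ where $\nabla\phi\neq0$, and
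$\A\phi=0$ elsewhere. In particular $\A\phi(x)$ is a continuous function of
$(x,\nabla\phi(x),\nabla^2\phi(x))$.

\section{The maximum principle}\label{sec:max}

Let $\mu=\lambda(p-2)>0$ and $\nu=1+\mu\|\Phi\|_\infty$. Note that
$L^p_n(a+tu)=tL^p_nu$ for all $a,t\in\R$; for $t<0$ the maximum and the
minimum in \eqref{eq:Lp} change places.

\begin{lemma}\label{lem:basic}
Let $x\in\X_n$ and $V=\X_n\cap B(x,2h)$.
\begin{enumerate}
\item[(i)] If $u-v$ attains its maximum over $V$ at $x$, then
$L^p_nu(x)\leq L^p_nv(x)$. If equality holds, the maximum is also attained at
every vertex of $B(x,h)$.
\item[(ii)] If $W\geq0$ on $V$, then for every vertex $y\in B(x,h)$,
\begin{equation}\label{eq:harnack}
L^p_nW(x)\geq\mu\big(W(y)-W(x)\big)-\nu W(x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $Du(x,y)\leq Dv(x,y)$ for all $y$, and a single strict
inequality makes the inequality between the sums in \eqref{eq:Lp} strict. In
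(ii) the average in \eqref{eq:Lp} is at least $-W(x)$ and the minimum is at
least $-\|\Phi\|_\infty W(x)$. The maximum is at least $W(y)-W(x)$, because it
is nonnegative and $w_n(x,y)\geq1$.
\end{proof}

Let $r_n=\max_{x\in\T^d}\dist(x,X_n)$, and suppose that $r_n<h/4$. Given
vertices $x,y$ and a positive integer $N$ with $|x-y|\leq Nh/2$, divide the
segment $[x,y]$ into $N$ equal parts and move each interior division point to
a nearest point of $X_n$. This gives a \emph{chain}
\begin{equation}\label{eq:chain}
x=z_0,z_1,\dots,z_N=y,\qquad |z_{i+1}-z_i|<h,\qquad z_1,\dots,z_{N-1}\in X_n,
\end{equation}
lying within distance $h/4$ of the segment.

\begin{proposition}\label{prop:exist}
If $r_n<h/4$ and $X_n\cap\O=\varnothing$, then \eqref{eq:graph} has exactly
one solution.
\end{proposition}

\begin{proof}
Define $Tu=u+\nu^{-1}L^p_nu$ on $X_n$ and $Tu=g$ on $\O$. Applying
\eqref{eq:harnack} with $y=x$ to $u-\min g$ and to $\max g-u$, we see that the
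continuous map $T$ sends the cube $[\min g,\max g]^{\X_n}$ into itself. By
Brouwer's theorem it has a fixed point, which solves \eqref{eq:graph}. If
$u,v$ are solutions, Lemma~\ref{lem:basic}(i) carries the maximum of $u-v$
along a chain to $\O$. So $u\leq v$, and likewise $v\leq u$.
\end{proof}

\section{Consistency}\label{sec:cons}

\subsection{Concentration of measure}

Randomness enters only through $r_n$ and two moments of the edges at each
vertex. For a function $P(z)$ on $\R^d$, write
\[
\langle P\rangle_x=\frac1{d_n(x)}\sum_{y\in\X_n}w_n(x,y)\,
P\Big(\frac{y-x}h\Big).
\]
We use Bernstein's inequality \cite{BLM} in the following form: if $S$ is a
sum of at most $n$ independent random variables, each bounded in absolute
value by $M$ and of variance at most $\sigma^2$, then for $t>0$
\[
\P(|S-\E S|>t)\leq2\exp\Big(-\frac{t^2}{2n\sigma^2+4Mt/3}\Big).
\]

\begin{lemma}\label{lem:sample}
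Almost surely, $r_n=o(h^{3/2})$ and, uniformly in $x\in X_n$,
\begin{equation}\label{eq:moments}
\langle z\rangle_x=\kappa h\,b(x)+o(h),\qquad
\langle z\otimes z\rangle_x=2\kappa I+o(h).
\end{equation}
\end{lemma}

\begin{proof}
For large $n$, cut $\T^d$ into at most $n$ equal cubes of side
$O((\log n/n)^{1/d})$, each of probability at least $3\log n/n$. The chance
that some cube contains no sample is at most $n^{-2}$. By the Borel--Cantelli
lemma, $r_n=O((\log n/n)^{1/d})$, which is $o(h^{3/2})$ because $q\geq3d/2$.

Let $P$ be a monomial of degree at most two, and condition on one sample $x$.
That sample and the labels contribute $O(1)$ to $d_n(x)\langle P\rangle_x$.
The other $n-1$ samples contribute independent terms, bounded by $C$, with
variance at most $Ch^d$ and mean $h^d\int\Phi(|z|)P(z)f(x+hz)\,dz$. Apply
Bernstein's inequality with $t=C\sqrt{nh^d\log n}$, noting that $t=o(nh^{d+1})$
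because $q\geq d+2$. For $C$ large, the exceptional probability is at most
$2n^{-3}$ for all large $n$. A union bound over $x$ and $P$, the
Borel--Cantelli lemma and Taylor expansion of $f$ give, almost surely and
uniformly in $x\in X_n$,
\[
\frac{d_n(x)\langle P\rangle_x}{nh^d}
=\int_{\R^d}\Phi(|z|)P(z)\big(f(x)+h\nabla f(x)\cdot z\big)\,dz+o(h).
\]
For $P=1$, $z$ and $z\otimes z$ the integral equals $C_1f(x)$,
$2C_2h\nabla f(x)$ and $2C_2f(x)I$, respectively. Taking quotients gives
\eqref{eq:moments}.
\end{proof}

For the rest of the paper we fix a realization for which Lemma~\ref{lem:sample}
holds and no sample lies in $\O$. Proposition~\ref{prop:exist} then applies
for all large $n$, and everything that follows is deterministic.

\subsection{Consistency of the \texorpdfstring{$p$}{p}-Laplacian}

Since $L^p_n$ is odd, an upper bound is all we need.

\begin{theorem}\label{thm:cons}
There is a sequence $\eps_n\to0$ such that the following holds for all large
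$n$. Let $x\in X_n$, $\Lambda\geq1$ and $\phi\in C^3(B(x,2h))$. Suppose that
$\nabla\phi(x)\neq0$ and
\begin{equation}\label{eq:Lambda}
|\nabla^2\phi|\leq\Lambda|\nabla\phi(x)|,\qquad
|\nabla^3\phi|\leq\Lambda^2|\nabla\phi(x)|\qquad\text{on }B(x,2h).
\end{equation}
Then
\begin{equation}\label{eq:cons}
L^p_n\phi(x)\leq\kappa h^2
\Big(\L\phi(x)+(\eps_n+Ch\Lambda^2)|\nabla\phi(x)|\Big).
\end{equation}
\end{theorem}

\begin{proof}
By homogeneity we may assume that $e=\nabla\phi(x)$ is a unit vector. Let
$H=\nabla^2\phi(x)$. For $|z|<2$,
\begin{equation}\label{eq:taylor}
\phi(x+hz)-\phi(x)=h\,e\cdot z+\tfrac12h^2z\cdot Hz+O(h^3\Lambda^2).
\end{equation}
We estimate the three terms of \eqref{eq:Lp} in turn. The $o(h^2)$ errors
below come from Lemma~\ref{lem:sample} and are uniform in $x$, $\phi$ and
$\Lambda$.

1. By \eqref{eq:taylor} and \eqref{eq:moments},
\[
\frac1{d_n(x)}\sum_yD\phi(x,y)
=\kappa h^2\big(b(x)\cdot e+\tr H\big)+o(h^2)+O(h^3\Lambda^2).
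\]

2. Put $G(z)=\Phi(|z|)\,e\cdot z$ and $Q(z)=\frac12\Phi(|z|)\,z\cdot Hz$, so
that
\[
D\phi(x,x+hz)=hG(z)+h^2Q(z)+O(h^3\Lambda^2).
\]
Here $G$ is odd, and $Q$ is even with Lipschitz constant at most $C\Lambda$.
With $z_0=s_0e$ and $m=G(z_0)=s_0\Phi(s_0)>0$, we claim that
\begin{equation}\label{eq:quad}
G(z)\leq m-c|z-z_0|^2\qquad(|z|\leq2).
\end{equation}
This is clear if $e\cdot z\leq0$, as then $G(z)\leq0$ and $|z-z_0|\leq4$.
Otherwise write $z=s\omega$ with $s>0$ and $|\omega|=1$. By \eqref{eq:kernel},
$G(z)$ is at most $s\Phi(s)\leq m-\theta(s-s_0)^2$, and also at most
$m\,e\cdot\omega=m-\frac m2|\omega-e|^2$. Since
$|z-z_0|\leq|s-s_0|+2|\omega-e|$, the claim follows. Consequently
\begin{align*}
\max_yD\phi(x,y)
&\leq hm+h^2Q(z_0)+\sup_{t\geq0}\big(Ch^2\Lambda t-cht^2\big)+Ch^3\Lambda^2\\
&\leq hm+h^2Q(z_0)+Ch^3\Lambda^2 .
\end{align*}

3. Some vertex $x+hz$ satisfies $|z+z_0|\leq\eta:=r_n/h=o(h^{1/2})$. The
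function $G$ is $C^2$ near $-z_0$ and takes its minimum value $-m$ there, so
$G(z)\leq-m+C\eta^2$. Using $2h^2\Lambda\eta\leq h\eta^2+h^3\Lambda^2$, we get
\begin{align*}
\min_yD\phi(x,y)
&\leq-hm+h^2Q(z_0)+C\big(h\eta^2+h^2\Lambda\eta+h^3\Lambda^2\big)\\
&\leq-hm+h^2Q(z_0)+o(h^2)+Ch^3\Lambda^2 .
\end{align*}
Since $2\lambda Q(z_0)=\kappa\Delta_\infty\phi(x)$, the three estimates
combine to give \eqref{eq:cons}.
\end{proof}

\section{Regularity}\label{sec:reg}

The function $|x|^\alpha$ is $p$-harmonic away from the origin. We modify it
in two ways. An exponential factor in its derivative absorbs the drift $b$ and
the error $\eps_n$ in \eqref{eq:cons}, and an outward shift by a multiple of
$h$ absorbs the error $Ch\Lambda^2$. Let $K=\|b\|_\infty+1$, and define
\[
\psi(s)=\int_0^st^{\alpha-1}e^{-Kt/(p-1)}\,dt\quad(s>0),
\qquad\psi(s)=0\quad(s\leq0).
\]
Then $\psi$ is nondecreasing, and for $s>0$ we have
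$\psi(s)\leq s^\alpha/\alpha$ and
\begin{equation}\label{eq:ode}
(p-1)\psi''(s)=-\Big(\frac{d-1}s+K\Big)\psi'(s).
\end{equation}

\begin{lemma}\label{lem:barrier}
There is an integer $R\geq4$, depending only on $d,p,f$ and $\Phi$, such that
for all large $n$ the functions $v_y(x)=\psi(|x-y|-Rh)$, $y\in\R^d$, satisfy
\[
L^p_nv_y(x)<0\qquad\text{whenever }x\in X_n\text{ and }|x-y|\geq2Rh .
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $R\geq4$. Let $r=|x-y|$ and
$s=r-Rh$, so that $s\geq r/2\geq4h$ and $|\nabla v_y(x)|=\psi'(s)>0$. By
\eqref{eq:ode} and the inequality $1/s-1/r\geq Rh/r^2$,
\[
\L v_y(x)\leq(p-1)\psi''(s)+\Big(\frac{d-1}r+\|b\|_\infty\Big)\psi'(s)
\leq-\Big(1+\frac{(d-1)Rh}{r^2}\Big)\psi'(s).
\]
Next we check \eqref{eq:Lambda}. Put $\beta=1+(d-1)/r$. On $B(x,2h)$ the
function $t=|\cdot-\,y|-Rh$ satisfies $|t-s|\leq2h\leq s/2$, so $t\geq r/4$
and $\psi'(t)\leq C\psi'(s)$. For $k=2,3$ we have
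$|\nabla^kt|\leq C\beta^{k-1}$ on this ball, while \eqref{eq:ode} and its
derivative give $|\psi^{(k)}(t)|\leq C\beta^{k-1}\psi'(s)$. By the chain rule,
$v_y=\psi(t)$ satisfies \eqref{eq:Lambda} with $\Lambda=C\beta$. As
$\beta^2\leq C(1+(d-1)/r^2)$, Theorem~\ref{thm:cons} yields
\[
L^p_nv_y(x)\leq\kappa h^2\psi'(s)
\Big(-1+\eps_n+Ch+(C-R)\frac{(d-1)h}{r^2}\Big).
\]
Choose $R\geq C$, and then $n$ so large that $\eps_n+Ch<1$.
\end{proof}

The lemma says nothing at distances below $2Rh$. No barrier is needed there,
because such a distance is covered by a chain of $4R$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\ell>0$ be the least distance between distinct points of the periodic set
$\O$. Fix $A>0$ with $A\psi(\ell/2)\geq\max g-\min g$, and take $n$ so large
that $Rh\leq\ell/2$, $r_n<h/4$ and Lemma~\ref{lem:barrier} applies. Set
\[
M=\max_{x,y\in\X_n}\big\{u_n(x)-u_n(y)-A\psi(|x-y|-Rh)\big\}.
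\]
The maximum is attained, since there are finitely many vertices modulo $\Z^d$
and $\psi$ is nondecreasing. As $\psi(|x-y|-Rh)\leq|x-y|^\alpha/\alpha$, it
suffices to show that $M\leq Ch^\alpha$. Suppose that $M>0$, and let $(x,y)$
be a maximizing pair.

1. By the choice of $A$, the points $x$ and $y$ are not both in $\O$.
Replacing $(u_n,x,y)$ by $(-u_n,y,x)$ if necessary, we may assume that
$x\in X_n$. The function $u_n-Av_y$ attains its maximum over $\X_n$ at $x$, so
Lemma~\ref{lem:basic}(i) gives $0=L^p_nu_n(x)\leq AL^p_nv_y(x)$. By
Lemma~\ref{lem:barrier}, $|x-y|<2Rh$.

2. The same maximality gives $u_n\leq u_n(x)+Av_y$ on $\X_n$. Hence
\[
W:=u_n(x)+A\psi\big((R+3)h\big)-u_n
\]
is nonnegative at all vertices in $B(y,(2R+3)h)$, and $L^p_nW=0$ in $X_n$.
Join $x$ to $y$ by a chain \eqref{eq:chain} with $N=4R$. For $i<N$ we have
$z_i\in X_n$ and $B(z_i,2h)\subset B(y,(2R+3)h)$, so \eqref{eq:harnack} gives
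$W(z_{i+1})\leq(1+\nu/\mu)W(z_i)$. Therefore
\[
M\leq u_n(x)-u_n(y)\leq W(y)\leq(1+\nu/\mu)^{4R}\,W(x)\leq Ch^\alpha,
\]
since $W(x)=A\psi((R+3)h)$.
\end{proof}

\section{Convergence proof}\label{sec:conv}

We use the same notion of solution as \cite{C}.

\begin{definition}
A function $u\in C(\T^d)$ is a viscosity subsolution if $\A\phi(x_0)\geq0$
whenever $\phi$ is smooth and $u-\phi$ has a local maximum at a point
$x_0\notin\O$. It is a viscosity solution of \eqref{eq:pde} if $u$ and $-u$
are viscosity subsolutions and $u=g$ on $\O$.
\end{definition}

The condition $\A\phi(x_0)\geq0$ is vacuous if $\nabla\phi(x_0)=0$, and
otherwise it means $\L\phi(x_0)\geq0$. Uniqueness rests on the next lemma,
which adapts \cite[Theorem 3.1]{JJ} to the weighted equation. We recall
Alexandrov's theorem \cite[Section 6.4]{EG}: a convex function on $\R^d$ has a
second order Taylor expansion, with remainder $o(|z|^2)$, at almost every
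point. At such points, derivatives refer to the coefficients of this
expansion.

\begin{lemma}\label{lem:weak}
Let $u$ be a viscosity subsolution and let $\delta>0$. There is a Lipschitz
function $U$ on $\T^d$ with $\|U-u\|_\infty\leq\delta$ such that
\begin{equation}\label{eq:weak}
\int_{\T^d}f^2|\nabla U|^{p-2}\nabla U\cdot\nabla\zeta\,dx\leq0
\end{equation}
for every Lipschitz $\zeta\geq0$ on $\T^d$ that vanishes within distance
$\delta$ of $\O$.
\end{lemma}

\begin{proof}
For $\eps>0$ let $k=\eps(1+\operatorname{Lip}b)$, and define the periodic
functions
\[
u^\eps(x)=\max_{y\in\R^d}\Big\{u(y)-\frac{|x-y|^2}{2\eps}\Big\},
\qquad U=\frac{e^{ku^\eps}-1}k .
\]
Every maximizer satisfies $|x-y|^2\leq4\eps\|u\|_\infty$, so $u^\eps$ and $U$
tend to $u$ uniformly as $\eps\to0$. Fix $\eps$ so small that
$\|U-u\|_\infty\leq\delta$ and $4\eps\|u\|_\infty\leq\delta^2$. The function
$u^\eps+|x|^2/(2\eps)$ is a supremum of affine functions, hence convex. Thus
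$u^\eps$ and $U$ are Lipschitz. Since the exponential is convex and
increasing, also
\begin{equation}\label{eq:semi}
U(x+z)+U(x-z)-2U(x)\geq-\eps^{-1}e^{k\|u\|_\infty}|z|^2 .
\end{equation}

1. We show that $\A U\geq0$ almost everywhere in $\{\dist(\cdot,\O)>\delta\}$.
Let $x$ be a point of this set at which $u^\eps$, and hence $U$, has a second
order expansion. We may assume that $\xi=\nabla u^\eps(x)\neq0$. Let $y$ be a
maximizer for $u^\eps(x)$; then $y\notin\O$. The paraboloid
$u(y)-|\cdot-\,y|^2/(2\eps)$ touches $u^\eps$ from below at $x$, so
$y-x=\eps\xi$. The definition of $u^\eps$ also gives
\[
u(y+z)-u(y)\leq u^\eps(x+z)-u^\eps(x)
=\xi\cdot z+\tfrac12z\cdot\nabla^2u^\eps(x)z+o(|z|^2).
\]
Test $u$ at $y$ with this quadratic polynomial plus $\tau|z|^2$, and let
$\tau\downarrow0$. We obtain
$\Delta u^\eps(x)+(p-2)\Delta_\infty u^\eps(x)+b(y)\cdot\xi\geq0$, that is,
\[
\L u^\eps(x)\geq\big(b(x)-b(y)\big)\cdot\xi\geq-k|\xi|^2 .
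\]
The exponential removes this error: by the chain rule,
\[
\L U(x)=e^{ku^\eps(x)}\big(\L u^\eps(x)+(p-1)k|\xi|^2\big)\geq0 .
\]

2. Let $U_j$ be the standard mollification of $U$ at scale $1/j$. The
gradients $\nabla U_j$ are uniformly bounded, and by \eqref{eq:semi} the
Hessians $\nabla^2U_j$ are uniformly bounded below. Hence the functions
$\A U_j$ are uniformly bounded below. Wherever $U$ has a second order
expansion, $\nabla U_j\to\nabla U$ and $\nabla^2U_j\to\nabla^2U$, because the
remainder contributes $o(j^{i-2})$ to the derivatives of order $i$. By
dominated convergence, integration by parts and Fatou's lemma,
\[
-\int_{\T^d}f^2|\nabla U|^{p-2}\nabla U\cdot\nabla\zeta\,dx
=\lim_{j\to\infty}\int_{\T^d}\zeta\,\A U_j\,dx
\geq\int_{\T^d}\zeta\,\A U\,dx\geq0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unique}
Problem \eqref{eq:pde} has at most one viscosity solution.
\end{theorem}

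\begin{proof}
Let $u,v$ be solutions and let $t>0$. Choose $0<\delta<t/4$ so that
$u-v\leq t/2$ within distance $\delta$ of $\O$. Let $U$ and $-V$ be the
functions that Lemma~\ref{lem:weak} provides for $u$ and $-v$. Then
$\zeta=\max\{U-V-t,0\}$ is admissible in \eqref{eq:weak}, and adding the two
inequalities gives
\[
\int_{\{\zeta>0\}}f^2\big(|\nabla U|^{p-2}\nabla U-|\nabla V|^{p-2}\nabla V\big)
\cdot(\nabla U-\nabla V)\,dx\leq0 .
\]
By strict convexity of $\xi\mapsto|\xi|^p$, the integrand is positive wherever
$\nabla U\neq\nabla V$. So $\nabla\zeta=0$ almost everywhere, and $\zeta$ is
constant. As $\zeta$ vanishes on $\O$, we get $U\leq V+t$, and so
$u\leq v+2t$. Now let $t\to0$ and exchange $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sample} and Proposition~\ref{prop:exist} give existence and
uniqueness of $u_n$ for large $n$.

1. With $C$ as in \eqref{eq:holder}, put
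\[
\tilde u_n(x)=\min_{y\in\X_n}\big\{u_n(y)+C|x-y|^\alpha\big\}.
\]
These functions are periodic, their $C^{0,\alpha}$ seminorms are at most $C$,
and $u_n-Ch^\alpha\leq\tilde u_n\leq u_n$ on $\X_n$. In particular
$\tilde u_n\to g$ on $\O$. By the Arzel\`a--Ascoli theorem, every subsequence
has a further subsequence along which $\tilde u_n$ converges uniformly to some
$u\in C^{0,\alpha}(\T^d)$ with $u=g$ on $\O$. Along it,
$\max_{\X_n}|u_n-u|\to0$.

2. Let $\phi$ be smooth, and let $u-\phi$ have a local maximum at
$x_0\notin\O$ with $\nabla\phi(x_0)\neq0$. After adding $|x-x_0|^4$ to $\phi$,
we may assume that $x_0$ is the only maximum point in a closed ball $B$
centered at $x_0$ and disjoint from $\O$. Let $x_n$ maximize $u_n-\phi$ over
$X_n\cap B$. Since $r_n\to0$, we have $x_n\to x_0$ along the subsequence. For
large $n$, therefore, $B(x_n,2h)\subset B$ and \eqref{eq:Lambda} holds at
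$x_n$ with $\Lambda$ independent of $n$. Lemma~\ref{lem:basic}(i) and
Theorem~\ref{thm:cons} give
\[
0=L^p_nu_n(x_n)\leq L^p_n\phi(x_n)\leq\kappa h^2\big(\L\phi(x_0)+o(1)\big).
\]
Hence $\L\phi(x_0)\geq0$, and $u$ is a viscosity subsolution. The same
argument applies to $-u_n$ and $-u$, so $u$ is a viscosity solution of
\eqref{eq:pde}.

By Theorem~\ref{thm:unique}, $u$ is the only viscosity solution. It therefore
depends on neither the subsequence nor the realization, and the whole sequence
converges to it.
\end{proof}

\end{document}
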